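\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sse}{\subseteq}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\operatorname{E}}

\title{Posted Prices for Auctions with Restricted Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Complements make combinatorial auctions hard, but the damage is limited when each complement involves only a few goods. Abraham, Babaioff, Dughmi, and Roughgarden proved that for $m$ goods and hypergraph valuations of constant rank~$r$, a polynomial-time, truthful-in-expectation mechanism approximates the optimal welfare within $O(\log^r m)$. Their proof solves an exponential-size linear program and decomposes its solution by the method of Lavi and Swamy.

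We give an elementary proof by adapting the price-doubling mechanism of Krysta and V\"ocking. The analysis takes about a page, and the only outside result it needs is that minimum cuts can be computed in polynomial time. It also strengthens the theorem in two ways.
\begin{enumerate}
\item The approximation factor is $O(r\log m)$, for every rank~$r$.
\item The mechanism is truthful for every outcome of its coin flips.
\end{enumerate}
\end{abstract}

\section{Introduction}

A {\em combinatorial auction} divides a set $M$ of $m$ goods among $n$ bidders. Bidder $i$ privately values each bundle $S\sse M$ at $v_i(S)$, and the seller would like to choose disjoint bundles $S_1,\ldots,S_n$ with large {\em welfare} $\sum_i v_i(S_i)$. We write $\OPT$ for the largest possible welfare. When goods can complement each other without restriction, it is NP-hard to approximate $\OPT$ within $m^{1/2-\epsilon}$ under standard complexity assumptions, even for bidders who each want a single bundle~\cite{LOS}.

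Abraham, Babaioff, Dughmi, and Roughgarden~\cite{ABDR} studied complements of bounded size. A {\em hypergraph-$r$ valuation} is given by a list of {\em edges} $e\sse M$, with $1\le |e|\le r$ and weights $w_e\ge0$, and it values a bundle $S$ at
\begin{equation}\label{eq:def}
v(S)=\sum_{e\,:\,e\sse S} w_e .
\end{equation}
(We treat the weight of a single good as an edge of size one.) Their main theorem on truthful auctions for this class is the following.

\begin{theorem}[{\cite[Theorem 5.2]{ABDR}}]\label{t:abdr}
For each constant $r$, welfare maximization with hypergraph-$r$ valuations admits an $O(\log^r m)$-approximate mechanism that is truthful in expectation and runs in polynomial time.
\end{theorem}

The original proof replaces the bidders by proxies and relaxes the supply of each good to $\Theta(\log m)$ copies. It solves the resulting configuration linear program by the ellipsoid method, with supermodular maximization as the separation oracle. It then writes a scaled optimum as a lottery over integral solutions, using the decomposition of Lavi and Swamy~\cite{LS} and an integrality gap bound for multi-unit auctions. Finally, it resolves conflicts by a separate lottery for each good and charges VCG payments. The goal of this paper is to prove Theorem~\ref{t:abdr} without these tools.

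\subsection{Our Results}

We analyze a mechanism that offers the goods to the bidders one after another at posted prices. Each bidder requests a favorite bundle of unsold goods, the prices of those goods double, and the request is granted with a small probability~$q$. We obtain the following.
\begin{enumerate}
\item A short, self-contained proof of Theorem~\ref{t:abdr}. Because prices double, each good is requested only $O(\log m)$ times. For $q=\Theta(1/(r\log m))$, each edge therefore remains entirely unsold with probability at least $1/2$. A telescoping sum then shows that the requests are worth a constant fraction of $\OPT$, up to the value of one bidder, which a second-price auction recovers.

\item A stronger guarantee (Theorem~\ref{t:main}). The mechanism is universally truthful, and its approximation factor is $16r(\lfloor\log_2 m\rfloor+1)$. The exponent $r$ disappears because a single coin decides the fate of a whole bundle, whereas in~\cite{ABDR} an edge must win one lottery for each of its goods.
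\end{enumerate}
We do not revisit the other two results of~\cite{ABDR}, which concern excluded-minor graphs and approximation without incentives.

\subsection{Related Work}

Feige et al.~\cite{FFIILS} extended hypergraph-$r$ valuations to their pointwise maxima, called MPH-$r$ valuations, and gave a non-truthful $(r+1)$-approximation using demand queries. Feldman, Gravin, and Lucier~\cite{FGL} obtained an $O(r)$-approximation for this class with posted prices, assuming that the valuations are drawn from known distributions. We make no such assumption. The Lavi--Swamy decomposition can now be computed without the ellipsoid method~\cite{KFB,EMR}, but these algorithms still need a fractional solution and an algorithm that verifies the integrality gap. For XOS valuations, which have no complements, more elaborate pricing schemes achieve a factor of $O(\log\log m)$~\cite{RS}.

The closest work is that of Krysta and V\"ocking~\cite{KV}, and the central idea of our mechanism is theirs. They combined multiplicative price updates, used earlier for multi-unit auctions by Bartal, Gonen, and Nisan~\cite{BGN}, with granting each request at random. This gave universally truthful mechanisms with factor $O(\log m)$ for XOS valuations and $O(d\log m)$ for bidders who want bundles of at most $d$ goods. Neither result covers hypergraph valuations, which have complements and can need all $m$ goods to reach even a constant fraction of their value. Our observation is that their argument can be applied to each edge of a bundle separately. We know of no earlier proof of Theorem~\ref{t:abdr} along these lines.

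The remaining ingredients also have precedents. Estimating the scale of the values from bidders who win nothing, with a second-price auction as a safeguard, goes back to Dobzinski, Nisan, and Schapira~\cite{DNS}. We shorten this step by letting the coins that reject requests also choose the sample. Splitting value into utility and price is standard in the analysis of posted prices (see, e.g.,~\cite{FGL}). The minimum-cut construction in Section~\ref{ss:demand} is due to Rhys~\cite{Rhys} and Balinski~\cite{Bal}.

\section{Mechanism Design Preliminaries}

A {\em mechanism} receives a hypergraph-$r$ valuation from each bidder, as a list of edges with rational weights, and outputs disjoint bundles and payments. A bidder's {\em utility} is its true value for its bundle minus its payment. A deterministic mechanism is {\em truthful} if an honest report maximizes each bidder's utility, whatever the others report. A randomized mechanism is {\em truthful in expectation} if this holds for expected utility, and {\em universally truthful} if it holds for each fixed outcome of the coin flips. The second property implies the first by averaging. A mechanism is {\em $\alpha$-approximate} if its expected welfare under honest reports is always at least $\OPT/\alpha$.

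Given prices $p_j\ge0$ for the goods, we write $p(S)=\sum_{j\in S}p_j$.

\section{A Truthful Posted-Price Mechanism}

Section~\ref{ss:demand} shows how to find a bidder's favorite bundle at given prices. Section~\ref{ss:main} presents the mechanism and proves its guarantees.

\subsection{Demand Oracles via Minimum Cuts}\label{ss:demand}

\begin{proposition}\label{p:demand}
There is a deterministic polynomial-time algorithm that takes a hypergraph valuation $v$, a set $U\sse M$, and prices $p\ge0$, and returns a bundle $S\sse U$ maximizing $v(S)-p(S)$.
\end{proposition}

\begin{proof}
Build a network with a source, a sink, a node for each edge $e\sse U$, and a node for each good $j\in U$. Add an arc of capacity $w_e$ from the source to $e$, an arc of infinite capacity from $e$ to each $j\in e$, and an arc of capacity $p_j$ from $j$ to the sink. If $S$ is the set of goods on the source side of a cut, then it is cheapest to put exactly the edges $e\sse S$ on that side, which gives capacity $v(U)-v(S)+p(S)$. A minimum cut therefore yields the desired bundle.
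\end{proof}

\subsection{The Mechanism and Its Analysis}\label{ss:main}

The following theorem implies Theorem~\ref{t:abdr}, since $r\log m=O(\log^r m)$ for every constant $r\ge1$.

\begin{theorem}\label{t:main}
For every $r\ge1$ and bidders with hypergraph-$r$ valuations, the mechanism in Figure~\ref{f:mech} runs in polynomial time, is universally truthful, and is $16r(\lfloor\log_2m\rfloor+1)$-approximate.
\end{theorem}

\begin{figure}[ht]
\hrule\medskip
\textbf{Parameters}: $B=\lfloor\log_2 m\rfloor+1$ and $q=1/(2rB)$.\\
\textbf{Input}: reported valuations $v_1,\ldots,v_n$.

\medskip
With probability $1/2$, sell $M$ as one lot in a second-price auction with bids $v_i(M)$, breaking ties by index. Otherwise run the following {\em sale}.
\begin{enumerate}
\item Independently make each bidder a {\em buyer} with probability $q$, and a {\em bystander} otherwise.
\item Let $L$ be the largest value $v_i(M)$ of a bystander, or $0$ if there is none. Set $U=M$, and set $p_j=L/m$ for every good $j$.
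\item For $i=1,\ldots,n$:
\begin{enumerate}
\item Compute $i$'s {\em request}, a bundle $S_i\sse U$ maximizing $v_i(S)-p(S)$. Let $\pi_i=p(S_i)$.
\item If $i$ is a buyer, sell it $S_i$ for $\pi_i$ and remove $S_i$ from $U$.
\item In either case, double $p_j$ for every $j\in S_i$.
\end{enumerate}
\end{enumerate}
\caption{\textsf{The price-doubling mechanism. Bystanders move prices but receive and pay nothing.}\label{f:mech}}
\medskip\hrule
\end{figure}

Only unsold goods are sold, so the allocation is feasible. The mechanism computes $n$ minimum cuts, and each price doubles at most $n$ times, so the running time is polynomial.\footnote{To use only fair random bits, round $q$ down to a power of two. The proof of Proposition~\ref{p:approx} needs only $q\le1/(2rB)$, so this loses at most a factor of two.} The next two propositions complete the proof of Theorem~\ref{t:main}.

\begin{proposition}
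The mechanism is universally truthful.
\end{proposition}

\begin{proof}
Fix the coins. The second-price auction is truthful. In the sale, a bystander has utility zero whatever it reports. A buyer's report affects neither $L$ nor the earlier requests, so it does not affect the goods and prices offered to that buyer. An honest report selects the buyer's best bundle from this offer.
\end{proof}

\begin{proposition}\label{p:approx}
Under honest reports, the expected welfare is at least $q\cdot\OPT/8$.
\end{proposition}

\begin{proof}
Let $O_1,\ldots,O_n$ be an optimal allocation, and fix a bidder $t$ with the largest value $V=v_t(M)$ for all the goods. We may assume $V>0$, since otherwise $\OPT=0$.

Until the last paragraph of the proof, condition on the event that the sale is run and $t$ is a bystander. Then $L=V$ regardless of the other bidders' roles, which are still independent. The request $S_i$ is thus determined by the roles of the bidders before $i$, and so
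\begin{equation}\label{eq:ind}
\text{each bidder $i\ne t$ is a buyer with probability $q$, independently of $S_i$.}
\end{equation}
Let $U^*$ and $p^*$ be the unsold goods and the prices at the end of the sale.

First we show that each edge is likely to remain unsold. A request is at least as good as the empty bundle, so $\pi_i\le v_i(S_i)\le V$. At its $k$th request a good costs $2^{k-1}V/m$, which forces $2^{k-1}\le m$. Hence no good is requested more than $B$ times, and by~\eqref{eq:ind},
\[
\Pr[j\notin U^*]=q\sum_{i\ne t}\Pr[j\in S_i]\le qB\le\frac1{2r}
\]
for every good $j$. By the union bound, each edge lies in $U^*$ with probability at least $1/2$. Summing over the edges of $v_i$ inside $O_i$, equation~\eqref{eq:def} gives
\begin{equation}\label{eq:half}
\E[v_i(O_i\cap U^*)]\ge \tfrac12\,v_i(O_i).
\end{equation}

Next we bound the value of the requests. At $i$'s turn, the bundle $O_i\cap U^*$ was available and cost at most $p^*(O_i)$, so
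\[
v_i(S_i)-\pi_i\ \ge\ v_i(O_i\cap U^*)-p^*(O_i).
\]
The total price of all the goods starts at $V$ and grows by exactly $\pi_i$ at $i$'s turn. Since the $O_i$ are disjoint, $\sum_i p^*(O_i)\le p^*(M)=V+\sum_i\pi_i$. When we sum the displayed inequality over $i$, the $\pi_i$ cancel, leaving
\begin{equation}\label{eq:req}
\sum_i v_i(S_i)\ \ge\ \sum_i v_i(O_i\cap U^*)-V.
\end{equation}
By~\eqref{eq:ind}, \eqref{eq:half}, \eqref{eq:req}, and $v_t(S_t)\le V$, the conditional expected welfare is
\[
W=q\sum_{i\ne t}\E[v_i(S_i)]\ \ge\ q\left(\frac{\OPT}{2}-2V\right).
\]

Finally, we remove the conditioning. The event we conditioned on has probability $(1-q)/2\ge1/4$. The second-price auction runs with probability $1/2$ and has welfare $V$. Welfare is never negative, so its expectation is at least
\[
\frac V2+\frac W4\ \ge\ \frac V2+\frac{q\cdot\OPT}{8}-\frac{qV}{2}\ \ge\ \frac{q\cdot\OPT}{8}.\qedhere
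\]
\end{proof}

\begin{remark}
The hypergraph structure was used only to compute requests and to prove~\eqref{eq:half}. If $v_i$ is a maximum of hypergraph-$r$ valuations, then~\eqref{eq:half} follows by applying the same argument to one that attains the maximum at $O_i$. Theorem~\ref{t:main} therefore extends to MPH-$r$ valuations given by value and demand oracles.
\end{remark}

\end{document}
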